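# The solvable radical of a finite group with the spectrum or the prime graph of a simple group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Grechkoseeva and Vasil'ev proved that a nonsolvable finite group isospectral to a simple group $L\ne A_{10}$ has nilpotent solvable radical. We show that if $L$ is not alternating, equality of prime graphs already suffices, apart from Frobenius groups. For isospectral groups we prove that the radical has prime power order unless $L$ is $A_{10}$ or $S_4(3)$, as conjectured by Grechkoseeva, Mazurov, Shi, Vasil'ev and Yang. We also show that its derived length is unbounded.

## 1. Introduction

All groups are finite. We write $\omega(G)$ for the set of element orders of $G$ and $\pi(G)$ for the set of prime divisors of $|G|$. The prime graph $GK(G)$ has vertex set $\pi(G)$, and distinct primes $r,s$ are adjacent if $rs\in\omega(G)$. Throughout, $K$ is the solvable radical of $G$.

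### Previous results

Let $L$ be a nonabelian simple group and let $G$ be nonsolvable with $\omega(G)=\omega(L)$. The main theorem of [YGV] says that $K$ is nilpotent if $L\neq A_{10}$. Grechkoseeva, Staroletov and Vasil'ev have since completed the recognition of simple groups by spectrum. By [GSV, Theorem 1], $K=1$ unless $L$ is one of
$$A_6,\ A_{10},\ J_2,\ {}^3D_4(2),\ L_3(3),\ U_3(5),\ U_3(q),\ U_5(2),\ S_4(q),\ S_8(q),\ O_9(q),\tag{1.1}$$
where for $U_3(q)$ the number $q$ is a Mersenne prime with $q^2-q+1$ prime.

For these groups the best general result on $K$ is still nilpotency; see [GSV, Remark 1.2]. Conjecture 3.4 of the survey [Sur] predicts that $|\pi(K)|\le1$ for $L\ne A_{10},S_4(3)$. Both exceptions are necessary [Sur, §3.1].

If one assumes only $GK(G)=GK(L)$ and this graph is disconnected, the Gruenberg–Kegel theorem [W] shows that $K$ is nilpotent or $G$ is a Frobenius group. I know of no corresponding general result for connected graphs.

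### New results

The first theorem weakens the hypothesis of [YGV].

**Theorem A.** *Let $L$ be a nonabelian simple group other than an alternating group with connected prime graph. If $G$ is nonsolvable and $GK(G)=GK(L)$, then $K$ is nilpotent or $G$ is a Frobenius group. In particular, $K$ is nilpotent if $L$ is of Lie type and $GK(L)$ is connected.*

This is not a consequence of recognition by spectrum. For example, $S_6(4)$ is not in (1.1), but it has the same connected prime graph as $4^6\rtimes Sp_6(4)$.

The second theorem strengthens the conclusion of [YGV] and proves the conjecture.

**Theorem B.** *Let $L\ne A_{10},S_4(3)$ be a nonabelian simple group, and let $G$ be nonsolvable with $\omega(G)=\omega(L)$. Then $K$ has prime power order. More precisely, $K$ is*

- *a $2$-group if $L$ is $A_6$, $J_2$, ${}^3D_4(2)$ or $U_3(q)$;*
- *a $3$-group if $L=U_5(2)$;*
- *a $p$-group if $L$ is $S_4(q)$ with $q>3$, $S_8(q)$ or $O_9(q)$, where $q$ is a power of the prime $p$;*
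- *trivial otherwise.*

Individual cases of Theorem B overlap with earlier work on particular groups [MS, M2, Ly1, Ly2, V+, Gr]. The treatment of $S_4(q)$ in [Ly2] excludes $q=5$; for that group we use a $5$-adic lattice argument.

The third theorem shows that no bound on the derived length can be added to Theorem B.

**Theorem C.** *Let $m=2^k$ and let $p>2m+2$ be prime. There is a nonsolvable group isospectral to $S_4(p^m)$ whose solvable radical has nilpotency class $m$ and derived length $k+1$.*

## 2. Notation and quoted results

"Nonadjacent" primes are always distinct, and a coclique is a set of pairwise nonadjacent primes. The component of $GK(G)$ containing $2$ is $\pi_1$. If $G/K$ is almost simple, its socle is $S=H/K$.

For $i\ge3$ and $|x|>1$, let $R_i(x)$ be the set of primes modulo which $x$ has order $i$. By Zsigmondy's theorem it is nonempty unless $(x,i)=(2,6)$ or $(-2,3)$.

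**(Q1)** (Gruenberg–Kegel [W].) If $GK(G)$ is disconnected, then $G$ is Frobenius, or $G$ is $2$-Frobenius (and so solvable), or $G/K$ is almost simple, $K$ is a nilpotent $\pi_1$-group and $G/H$ is a $\pi_1$-group.

In particular, suppose $\pi(U)$ consists of two nonadjacent primes. Then either $U/U'$ is nontrivial cyclic of prime power order, or $U$ is Frobenius with generalized quaternion complement and $U/U'$ is a four-group.

**(Q2)** (Vasil'ev [V].) Suppose $GK(G)$ has a coclique of size $3$ and a vertex nonadjacent to $2$. Then $G/K$ is almost simple, and at most one prime of any coclique of size at least $3$ divides $|K||G/H|$. Moreover, either no prime nonadjacent to $2$ divides $|K||G/H|$, or some prime of $\pi(K)$ is nonadjacent to $2$ and $S$ is $A_7$ or $L_2(u)$.

**(Q3)** (Mazurov; see [YGV, Lemma 2.14].) Let $V$ be a normal $r$-subgroup of $Y$, and let $Y/V$ be Frobenius with kernel $F$ and cyclic complement $C$. If $r\nmid|F|$ and $F\not\le VC_Y(V)/V$, then $r|C|\in\omega(Y)$.

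**(Q4)** (Hall–Higman type; see [YGV, Lemma 2.15].) Let $v,a,w$ be distinct primes. Let $U\rtimes\langle x\rangle$ act faithfully on a vector space of characteristic $w$, where $U$ is a $v$-group, $|x|=a$ and $[U,x]\ne1$. If $x$ is fixed-point-free, then $U$ is nonabelian, $v=2$ and $a$ is a Fermat prime.

**(Q5)** ([YGV, Lemma 2.16].) Let $X/Z$ be a simple classical group in characteristic $v$, and let $X$ act on a nonzero vector space of characteristic $w$. Let $a$ be an odd prime dividing the order of a proper parabolic subgroup of $X/Z$. If $v,a,w$ are distinct primes and $v,a\notin\pi(Z)$, then some element of order $a$ has a nonzero fixed vector.

We also use standard data on simple groups:

- spectra and adjacency [Bu, VV];
- components of prime graphs [M1, Tables 1a–1c];
- groups with small prime divisors [Zv];
- character tables [At, MAt] and minimal degrees [LS];
- tori, parabolic subgroups and automorphisms [GLS].

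## 3. A criterion for nilpotency

The second half of the following proof is the argument of [YGV, Lemma 2.18].

**Lemma 1.** *Let $G/K$ be almost simple. If every $r\in\pi(K)$ is nonadjacent in $GK(G)$ to some prime of $\pi(S)$, then $K$ is nilpotent.*

*Proof.* The hypothesis has the following consequence.

$(*)$ No subgroup of $G$ with composition factor $S$ centralizes a nontrivial section of $K$ of prime power order.

We first show that $\pi(K)$ is a clique. Suppose $r,s\in\pi(K)$ are nonadjacent, and let $U$ be a Hall $\{r,s\}$-subgroup of $K$. By (Q1), $U/U'$ is a nontrivial group of prime power order with solvable automorphism group. By the Frattini argument, $S$ is a composition factor of $N_G(U)$, and hence of the centralizer of $U/U'$ in $N_G(U)$. This contradicts $(*)$.

Suppose $K$ is not nilpotent. Then it acts nontrivially on a chief factor $V$ of $G$ below $K$, say an $r$-group. Put $\hat G=G/C_K(V)$, and let $T\le\hat K$ be a minimal normal subgroup of $\hat G$. It is abelian and faithful on $V$, so it is an $r'$-group. By $(*)$, $C_{\hat G}(T)\le\hat K$.

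Choose $s\in\pi(S)$ nonadjacent to $r$. Since $\pi(K)$ is a clique, $s\notin\pi(K)$. So an element $x\in\hat G$ of order $s$ satisfies $[T,x]\ne1$. By (Q4), $x$ has a nonzero fixed vector in $V$. Thus $rs\in\omega(G)$, a contradiction. ∎

## 4. Primes that do not divide $|S|$

The next lemma is closely related to Zalesskii's results [Za]. We give a direct proof.

**Lemma 2.** *Let $X$ be quasisimple, $Z=Z(X)$ and $S=X/Z$. Assume that $|Z|$ is odd or that $S$ is $A_7$ or $L_2(u)$. Let $a,b\in\pi(S)\setminus\pi(Z)$ be odd primes nonadjacent in $GK(S)$. Suppose that $X$ has a faithful irreducible representation, over an algebraically closed field of prime characteristic $w\nmid|X|$, in which all elements of orders $a$ and $b$ are fixed-point-free. Then $S\cong L_2(v)$ for a prime $v$, and $\{a,b\}=\{v,(v+1)/2\}$.*

*Proof.* The Brauer character $\chi$ of the representation is an ordinary irreducible character. Call an odd prime in $\pi(S)\setminus\pi(Z)$ *bad* if all elements of that order are fixed-point-free. Sylow subgroups for bad primes are cyclic.

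Let $a$ be any bad prime and let $|x|=a$. Then $\chi(1)=-\sum_{i=1}^{a-1}\chi(x^i)$. Sum $|\chi|^2$ over the elements $yz$, where $z\in Z$ and $y\ne1$ lies in a conjugate of $\langle x\rangle$. The sum is at most $|X|$, so $\sum_{i=1}^{a-1}|\chi(x^i)|^2\le|N_S(\langle x\rangle)|$. By Cauchy–Schwarz,
$$\chi(1)^2\le(a-1)|N_S(\langle x\rangle)|\le(a-1)^2|C_S(x)|.\tag{4.1}$$
The group $N_S(\langle x\rangle)/C_S(x)$ permutes the eigenspaces of $x$ semiregularly, so
$$|N_S(\langle x\rangle):C_S(x)|\ \text{ divides }\ \chi(1).\tag{4.2}$$

**Sporadic groups and the Tits group.** By [At], only the largest prime of $\pi(S)$ can be bad. Indeed, (4.1) excludes all other primes, except for the characters of degree $11$ of $M_{12}$, $22$ of $M_{23}$, $23$ of $M_{24},Co_2,Co_3$, and $18$ of $3.J_3$. These are excluded by (4.2).

**Alternating groups $A_n$, $n\ge7$.** If $n=7$, then $\{a,b\}=\{5,7\}$. Now (4.1) gives $\chi(1)^2\le80$, while (4.2) gives $12\mid\chi(1)$.

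If $n\ge8$, then $Z=1$. Take $a<b$. Then $n/2<a<n$, and the elements of order $a$ are $a$-cycles. Restricting to $A_{a+1}$ and inducing, we obtain an irreducible character $\psi$ of $\mathrm{Sym}_{a+1}$ with $\psi(1)+(a-1)\psi(x)=0$. The Murnaghan–Nakayama rule gives $|\psi(x)|\le1$, so $\psi(1)=a-1$. For $a\ge5$ there is no such character.

**The groups $L_2(u)$, $u$ a power of $v$.** Regard $L_2(4)$ as $L_2(5)$. For $u=9$ only $5$ can be bad, so we may assume that $X$ is a quotient of $SL_2(u)$. By (Q4) applied in a Borel subgroup, no bad prime divides $u-1$. The odd prime divisors of $u+1$ are pairwise adjacent. Hence we may assume $b=v=u$ and $a\mid(v+1)/2$.

By the character table of $SL_2(v)$, the prime $v$ is bad only if $\chi(1)$ is $v-1$ or $(v-1)/2$.

In the first case $\chi(y)=-\theta(y)-\theta(y^{-1})$ for $1\ne y\in\langle x\rangle$, where $\theta$ is a character of the torus of order $v+1$ and $\theta^2\neq1$. The sum of $\chi$ over $\langle x\rangle$ vanishes only if $\theta(x)=1$ and $v+1=2a$. This forces $\theta^2=1$, a contradiction.

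In the second case $\chi(y)=-1$ for these $y$, so $(v-1)/2=a-1$, as required.

**The other groups of Lie type.** Let $S$ be defined over a field of order $u$ and characteristic $v$. Now $|Z|$ is odd, and $v$ is not bad because its Sylow subgroups are noncyclic. Two steps give a contradiction.

*Step 1: bad primes dividing the order of no proper parabolic subgroup are pairwise adjacent.*

For a classical group, all these primes lie in one set $R_i(\pm u)$, and so divide the order of one torus. The set is:

- $R_n(u)$ for $L_n(u)$;
- $R_i(-u)$ for $U_n(u)$, where $i$ is the odd member of $\{n-1,n\}$;
- $R_{2n}(u)$ for $S_{2n}(u)$, $O_{2n+1}(u)$ and $O^-_{2n}(u)$;
- $R_{2n-2}(u)$ for $O^+_{2n}(u)$.

For ${}^3D_4(u)$ they all lie in $R_{12}(u)$.

For the other exceptional groups, let $a$ be such a prime and let $e$ be the order of $u$ modulo $a$. By the Borel–Tits theorem $C_S(x)$ is a $v'$-group, and hence a maximal torus. In each row below, the degree bound from [LS, At] contradicts (4.1) for the primes in the third column.

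| $S$ | possible $e$ | excluded | $a-1\le$ | $\lvert C_S(x)\rvert\le$ | $\chi(1)\ge$ |
|---|---|---|---|---|---|
| ${}^2G_2(u)$, $u\ge27$ | | all | $2u$ | $2u$ | $u(u-1)$ |
| ${}^2F_4(u)$, $u\ge8$ | | all | $4u^2$ | $4u^2$ | $u^4(u-1)$ |
| $G_2(u)$, $u\ge4$ | $3,6$ | $e=6$ | $u^2-u$ | $u^2$ | $u^3-u$ |
| $F_4(u)$ | $8,12$ | all | $u^4$ | $u^4+1$ | $2u^6$ |
| $E_6(u)$ | $9,12$ | $e=12$ | $u^4$ | $(u+1)^6$ | $u^9$ |
| ${}^2E_6(u)$ | $12,18$ | $e=12$ | $u^4$ | $(u+1)^6$ | $u^9$ |
| $E_7(u)$ | $14,18$ | $e=14$ | $u^6$ | $(u+1)^7$ | $u^{15}$ |
| $E_8(u)$ | | all | $(u+1)^8$ | $(u+1)^8$ | $u^{27}$ |

For $G_2(3)$ and $e=6$ we have $a=7$. Then $14\le\chi(1)\le15$ by (4.1), contrary to (4.2).

For ${}^2B_2(u)$, the prime $a$ divides $u\pm\sqrt{2u}+1$. With the minus sign, (4.1) gives $\chi(1)<2(u-1)$, contrary to $\chi(1)\ge(u-1)\sqrt{u/2}$.

In every case the primes not excluded divide the order of one torus.

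*Step 2: no bad prime $a$ divides the order of a proper parabolic subgroup.*

Suppose it does. The unipotent radical contains its centralizer in $S$, so we may apply (Q4) to the Sylow $v$-subgroup of its preimage in $X$. Thus $v=2$ and $a$ is a Fermat prime. By (Q5), $S$ is exceptional.

The order $e$ of $u$ modulo $a$ is a power of $2$. For ${}^2B_2(u)$ this gives $a=5$, which does not divide $u^2(u-1)$. For ${}^2F_4(u)$ it gives $a\in\{3,5\}$, and the Sylow subgroups are noncyclic.

For the other types, cyclicity requires the cyclotomic polynomial $\Phi_e$ to occur exactly once in the order polynomial. Hence $e=8$ and $S$ is $F_4(u)$, $E_6(u)$, ${}^2E_6(u)$ or $E_7(u)$. Since $|Z|$ is odd, $X$ contains $F_4(u)$. Restricting $\chi$ to this subgroup contradicts the $F_4$ row of the table. ∎

**Lemma 3.** *Let $G$ satisfy the hypothesis of (Q2), and let $\{w,a,b\}$ be a coclique with $w\in\pi(K)\setminus\pi(S)$. Then $S\cong L_2(v)$ for a prime $v$, the primes $a,b$ are odd, and $\{a,b\}=\{v,(v+1)/2\}$. In particular, $w$ lies in only one coclique of size $3$.*

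*Proof.* By (Q2), $a,b\in\pi(S)\setminus\pi(K)$. Let $W$ be a Sylow $w$-subgroup of $K$; it is also a Sylow subgroup of $H$. The Frattini argument and the Schur–Zassenhaus theorem give a $w'$-subgroup $X\le N_H(W)$ with $XK=H$.

Choose $X$ minimal. Then $Y=X\cap K\le\Phi(X)$. So $Y$ is nilpotent, $X$ is perfect, and every proper normal subgroup of $X$ lies in $Y$.

Elements of $X$ of order $a$ or $b$ are fixed-point-free on $W$, and hence on an irreducible constituent $V$ of $(W/\Phi(W))\otimes\overline{\mathbb F}_w$. Replace $X$ and $Y$ by their images in $GL(V)$. Since $S$ contains a four-group, which cannot act fixed-point-freely, $a$ and $b$ are odd.

The elements of order $a$ generate $X$. By (Q4), they centralize $Z(O_2(Y))$ and $O_t(Y)$ for every odd prime $t$. If $O_2(Y)=1$, then $X$ is quasisimple with centre of odd order, and Lemma 2 applies.

Otherwise $X$ has a central involution, so $2$ is adjacent to every odd prime in $\pi(S)$. By (Q2), $S$ is $A_7$ or $L_2(u)$, and some $s\in\pi(K)$ is nonadjacent to $2$. Let $P$ be a Sylow $2$-subgroup of $G$. A Hall $\{2,s\}$-subgroup of $PK$ maps onto the noncyclic $2$-group $PK/K$, so $P$ is generalized quaternion by (Q1).

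Therefore $O_2(Y)$ is a $2$-generated $2$-group, and its automorphism group is solvable. The perfect group $X$ centralizes it. So $X$ is again quasisimple, and Lemma 2 applies. ∎

**Lemma 4.** *Let $G/K$ be almost simple and $w\in\pi(G)\setminus\pi(H)$. If $a\in\pi(S)$ is nonadjacent to $w$, then $w\mid a-1$.*

*Proof.* Since $w$ divides $|\mathrm{Out}\,S|$ but not $|S|$, the group $S$ is of Lie type over a field of order $u=u_0^w$. Moreover, $G/K$ contains a field automorphism of order $w$, centralizing the group $S_0$ of the same type over the field of order $u_0$.

Suppose $w\nmid a-1$. Then either $a\mid u$, or $u$ and $u_0$ have the same order modulo $a$. The order formulas give $a\in\pi(S_0)$, so $aw\in\omega(G)$, a contradiction. ∎

## 5. Proof of Theorem A

By (Q1) we may assume that $GK(L)$ is connected. Then $L$ is classical or of type $E_7$, over a field of order $q$ and characteristic $p$. The following groups have disconnected graphs and so do not occur:
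$$L_2(q),\ L_3^\pm(q),\ S_4(q),\ S_8(q),\ O_9(q),\ O_8^-(q),\ L_4^\pm(3),\ L_6(2),\ L_7(2),\ U_4(2),\ S_6(2),\ O_8^+(2).$$
Here $L_n^+=L_n$ and $L_n^-=U_n$. We verify the hypothesis of Lemma 1.

**Case 1: $L$ is $S_{2n}(q)$, $O_{2n+1}(q)$ or $O^-_{2n}(q)$, with $n\ge6$ even.**

Take $w\in R_{2n}(q)$, $a\in R_{2n-2}(q)$, $b\in R_{n-1}(q)$ and $b'\in R_{2n-4}(q)$. By [Bu, VV]:

- $\{w,a,b\}$ and $\{w,a,b'\}$ are cocliques;
- $w$ and its neighbours divide the odd number $m=(q^n+1)/(2,q-1)$;
- $a$, $b$ and their neighbours divide $p(q^{2n-2}-1)$, which is coprime to $m$.

So (Q2) applies. Suppose $w\notin\pi(S)$. Since $w$ is nonadjacent to $2$, Lemma 4 gives $w\in\pi(K)$. This contradicts Lemma 3, because $w$ lies in two cocliques of size $3$.

Thus $w\in\pi(S)$, and by (Q2) one of $a,b$ also lies in $\pi(S)$. A prime not dividing $m$ is nonadjacent to $w$, and a prime dividing $m$ is nonadjacent to both $a$ and $b$. Lemma 1 applies.

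**Case 2: the remaining groups.** Use the following table.

| $L$ | $m_1$ | $m_2$ | $P_1$ | $P_2$ | $P_3$ |
|---|---|---|---|---|---|
| $L_n^\varepsilon(q)$, $n\ge4$ | $\frac{q^n-\varepsilon^n}{(q-\varepsilon)(n,q-\varepsilon)}$ | $\frac{q^{n-1}-\varepsilon^{n-1}}{(n,q-\varepsilon)}$ | $R_n(\varepsilon q)$ | $R_{n-1}(\varepsilon q)$ | $R_{n-2}(\varepsilon q)$ if $n\ge5$ |
| $S_{2n}(q),O_{2n+1}(q)$, $n\ge3$ odd | $\frac{q^n-1}{(2,q-1)}$ | $\frac{q^n+1}{(2,q-1)}$ | $R_n(q)$ | $R_{2n}(q)$ | $R_{2n-2}(q)$ |
| $O_{2n}^\varepsilon(q)$, $n\ge5$ odd | $\frac{q^n-\varepsilon}{(4,q-\varepsilon)}$ | $\frac{(q^{n-1}+1)(q+\varepsilon)}{(4,q-\varepsilon)}$ | $R_n(\varepsilon q)$ | $R_{2n-2}(q)$ | $R_{2n-4}(q)$ |
| $O_{2n}^+(q)$, $n\ge4$ even | $\frac{q^{n-1}-1}{(2,q-1)}$ | $\frac{q^{n-1}+1}{(2,q-1)}$ | $R_{n-1}(q)$ | $R_{2n-2}(q)$ | $R_{2n-4}(q)$ |
| $E_7(q)$ | $\frac{q^7-1}{(2,q-1)}$ | $\frac{q^7+1}{(2,q-1)}$ | $R_7(q)$ | $R_{14}(q)$ | $R_9(q)$ |

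The numbers $m_1,m_2,p$ are pairwise coprime, and $P_1,P_2$ are nonempty. By [Bu, VV], for $i=1,2$ each prime in $P_i$ and all its neighbours divide $m_i$. Primes in $P_3$ lie in $\pi(L)$ and do not divide $pm_1m_2$.

Hence $\{p,w_1,w_2\}$ is a coclique for all $w_i\in P_i$, and every prime is nonadjacent to $w_1$ or to $w_2$. So (Q2) applies, and by Lemma 1 it suffices to prove $P_1\cup P_2\subseteq\pi(S)$.

Suppose $w\in P_i\setminus\pi(S)$ and $w'\in P_j$, where $\{i,j\}=\{1,2\}$. By (Q2), $p\in\pi(S)$. Since $w\nmid p-1$, Lemma 4 gives $w\in\pi(K)$. Since $w'\nmid p+1$, Lemma 3 shows that $p$ is odd and $w'=2p-1$. Thus $P_j=\{2p-1\}$.

If $L\ne L_4^\pm(q)$, any $s\in P_3$ gives a second coclique $\{w,w',s\}$, contrary to Lemma 3.

If $L=L_4^\varepsilon(q)$, then for some $k$ either
$$q^2+1=2(2p-1)^k\qquad\text{or}\qquad q^2+\varepsilon q+1=c(2p-1)^k\ \text{ with }c\in\{1,3\}.$$
Reduce modulo $p$. The first equation gives $p=3$. Zsigmondy's theorem then gives $q=3$, which was excluded. The second gives $c=1$ and $k$ even. But $q^2+\varepsilon q+1$ lies strictly between consecutive squares. ∎

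### Remarks on the hypotheses

1. Frobenius groups do occur: $GK(7^4\rtimes SL_2(5))=GK(U_3(5))$.

2. If none of $n-3,\dots,n$ is prime, then $GK(A_n\times \mathrm{Sym}_3)=GK(A_n)$. So alternating groups cannot be included in general.

3. Isomorphism of unlabelled graphs does not suffice. Let $X=(C_{41}\times L_2(32))\rtimes C_5$, with $C_5$ faithful on both factors, and let $M$ be the natural module of $L_2(32)$. Induce $\lambda\otimes M\otimes M^{(2)}\otimes M^{(8)}$ to an $X$-module $V$ over a finite field of characteristic $2$. Here $\lambda$ is a faithful character of $C_{41}$ and the superscripts denote Frobenius twists.

   The weights of the tensor product are $\pm5,\pm7,\pm9,\pm11$. So $GK(V\rtimes X)$ is the clique $\{2,3,11,41\}$ together with the edges $\{5,2\}$, $\{5,3\}$, $\{31,41\}$. This graph is isomorphic to $GK(L_4(19))$, but the radical $V\rtimes C_{41}$ is not nilpotent.

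## 6. Proof of Theorem B

Assume $K\ne1$. Then $L$ is in (1.1), so $GK(L)$ is disconnected. By [YGV], $K$ is nilpotent. Hence $G$ is not Frobenius, since a nonsolvable Frobenius complement has a central involution. So the last alternative of (Q1) holds.

Fix $r\in\pi(K)$ and a chief factor $V=K/K_0$ of $H$ that is an $r$-group. Elements of $S$ of prime order outside $\pi_1$ are fixed-point-free on $V$, so $V$ is a faithful $S$-module. We use two facts.

**(F)** If $S$ has a Frobenius subgroup with kernel of order prime to $r$ and cyclic complement of order $c$, then $rc\in\omega(L)$. This is (Q3).

**(J)** If $g\in S$ has order $n=r^k$ and a Jordan block of size $n$ on an $r$-chief factor $W$ of $H$ in $K$, then $rn\in\omega(L)$. Indeed, let $\hat g$ be an $r$-element over $g$. The elements $(\hat gy)^n=\hat g^n\,y^{1+g+\dots+g^{n-1}}$, for $y\in W$, are not all trivial.

### 6.1. The groups other than $S_4(q)$, $S_8(q)$, $O_9(q)$

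**$L=A_6$.** Here $\pi_1=\{2\}$.

**$L=L_3(3)$.** Here $S\cong L$ by [Zv]. By (F), the subgroups $13{:}3$ and $3^2{:}8$ exclude $r=3$ and $r=2$. So $K\neq1$ is impossible.

**$L=U_3(3)$, $U_3(5)$ or $J_2$.** Here $7\in\pi(S)\subseteq\{2,3,5,7\}$, $r\ne7$, and $9,20\notin\omega(L)$. Thus $S\not\cong L_2(8)$. Every other candidate in [Zv] contains $L_2(7)$. The subgroup $7{:}3$ excludes $r=3$. An element of order $4$ has eigenvalue $1$ in every ordinary representation of $L_2(7)$, which excludes $r=5$. So $r=2$.

**$L=U_5(2)$.** Here $S$ is $L_2(11)$, $M_{11}$, $M_{12}$ or $U_5(2)$. Each contains $11{:}5$, so $5r\in\omega(L)$ and $r=3$.

**$L={}^3D_4(2)$.** Here $S\cong L$ (see [M2] and [Sur, §3.3]), $r\in\{2,3,7\}$, and $S\ge \mathrm{Sym}_3\times L_2(8)$. The subgroup $2^3{:}7$ excludes $r=7$.

Suppose $r=3$, and let $t$ be an involution of the factor $\mathrm{Sym}_3$. Then $C_V(t)$ is a nonzero $L_2(8)$-module. An element of order $7$ has a nonzero fixed vector in it: either the action is trivial, or (Q4) applies to $2^3{:}7$. So $42\in\omega(L)$, which is false. Hence $r=2$.

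**$L=U_3(q)$, $q\ge7$ a Mersenne prime.** Here $S\cong L$ (see [Al] and [Sur, §3.3]), and the only neighbour of $q$ is $2$. The subgroup $A_4\le SO_3(q)$ excludes $r=q$. Since Sylow $q$-subgroups of $S$ are noncyclic, $rq\in\omega(L)$. So $r=2$.

### 6.2. The composition factor for $S_4(q)$, $S_8(q)$, $O_9(q)$

**Lemma 5.** *If $L=S_4(5)$, then $S\cong L$ or $S\cong L_2(25)$.*

*Proof.* The set $\omega(L)$ consists of the divisors of $12,13,20,30$. Since $13\in\pi(S)$ and $8\notin\omega(S)$, the only other candidate in [Zv] is $S=U_3(4)$. Assume this case. The subgroup $13{:}3$ shows that $3\notin\pi(K)$.

Suppose $r=5$. By [MAt], the irreducible Brauer characters of $S$ modulo $5$ have degrees $1,12,39,65,75$. Elements of order $13$ are fixed-point-free only on the one of degree $12$, which is the reduction of the rational-valued ordinary character $\chi$ of degree $12$.

Central division algebras over $\mathbb Q_5$ have unramified splitting fields. So $\chi$ is afforded by a lattice $M$ over the valuation ring $\mathcal O$ of a finite unramified extension of $\mathbb Q_5$. Let $g\in S$ have order $5$. By (J), the element $1+g+\dots+g^4$ annihilates $V$, and hence $M/5M$. Therefore the idempotent $e_g=(1+g+\dots+g^4)/5$ preserves $M$.

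The group $S$ contains $\langle z\rangle\times A$, where $|z|=5$, $A\cong A_5$ and $\chi(z)=-3$. Thus $z$ has no eigenvalue $1$. So $M$ is free of rank $3$ over the discrete valuation ring $R=\mathcal O[\zeta_5]$, with $\zeta_5$ acting as $z$, and $A$ acts $R$-linearly and faithfully.

Take $g\in A$ of order $5$. In a faithful three-dimensional representation of $A_5$ in characteristic zero, $g$ has eigenvalue $1$ with multiplicity one. So $M=e_gM\oplus(1-e_g)M$ is a sum of two nonzero $R\langle g\rangle$-modules. Hence $\overline M=M/(z-1)M$ is decomposable under $g$.

On the other hand, the kernel of $A$ on $\overline M$ is a $5$-group, so $\overline M$ is a faithful three-dimensional $A_5$-module in characteristic $5$. It is therefore the symmetric square of the natural $SL_2(5)$-module, on which $g$ is a single Jordan block. This contradiction shows that $K$ is a $2$-group.

Now $30\in\omega(G)\setminus\omega(\mathrm{Aut}\,S)$. So an element of order $15$ has a nonzero fixed vector in some absolutely irreducible constituent $W$ of a chief factor of $H$ in $K$. By Steinberg's tensor product theorem, $W=W_0\otimes W_1^{(2)}$ with $\dim W_i\in\{1,3,8\}$.

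The module $W$ is nontrivial because $26\notin\omega(G)$. It is not three-dimensional, because there an element of order $15$ has eigenvalues $\lambda,\lambda^{-4},\lambda^3$ with $|\lambda|=15$.

An element of order $4$ acts on the three-dimensional modules as a Jordan block $J_3$. In characteristic $2$ we have $J_3\otimes J_3=J_4\oplus J_4\oplus J_1$, so it acts on the eight-dimensional adjoint module as $J_4\oplus J_4$. Hence it has a block $J_4$ on $W$. By (J), $8\in\omega(L)$, a contradiction. ∎

Much of the next lemma is known [Ly2, V+]. We give a uniform proof.

**Lemma 6.** *If $L=S_4(q)$ with $q>3$, then $S\cong L$ or $S\cong L_2(q^2)$. If $L$ is $S_8(q)$ or $O_9(q)$, then $S\cong L$ or $S\cong O_8^-(q)$.*

*Proof.* By Lemma 5, assume $L\neq S_4(5)$. By [Sur, Theorem 3.8], $S$ is neither alternating nor sporadic, and the assertion holds if $S$ is of Lie type in characteristic $p$. So suppose $S$ is of Lie type over a field of order $u$ and characteristic $v\ne p$.

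Put $Q=q^2$ if $L=S_4(q)$, and $Q=q^4$ otherwise. Put $N=(Q+1)/(2,q-1)\ge17$. The prime divisors of $N$ form a component of $GK(L)$ not containing $2$. By (Q1), they also form a component of $GK(S)$, with maximal element order $N$. The tables in [M1] leave the following possibilities.

1. $S=L_2(u)$, and $N=v$ or $N=(u-1)/(2,u-1)$.
2. $N=(u^n+1)/(2,u-1)$ with $n$ a power of $2$, where $n=1$ only for $S=L_2(u)$.
3. $N=\Phi_m(x)/\delta$, where $m$ is an odd prime, $x=\varepsilon u$, and $S$ has a section $L_m^\varepsilon(u)$. Here either $\delta=1$, or $\delta=m$ divides $x-1$.
4. $S$ is ${}^3D_4(u)$ or $F_4(u)$, and $N=u^4-u^2+1$.
5. $S$ is ${}^2B_2(u)$ or ${}^2G_2(u)$, and $N=u+t+1$ with $t^2=vu$; or $S={}^2B_2(u)$ and $N=u-1$.
6. $S$ is ${}^2F_4(u)$ with $u\geq8$, $E_6^\pm(u)$, $E_7(u)$ or $E_8(u)$. Here $N<2u^2,\,2u^6,\,2u^6,\,2u^8$ respectively.

**Suppose $q$ is even.** Then $N-1=Q=2^k$ with $k\ge4$, and $16\notin\omega(L)$.

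In cases 3–6, the tables show that $N-1$ is divisible by one of the odd primes $v,m,3,5$, which is impossible.

In case 2 we have $u^n=2^{k+1}+1$, which is not a square. So $n=1$ and $2^k=(u-1)/2\in\omega(S)$, which is impossible.

In case 1, suppose first that $N=(u-1)/2$. Then $Q+2\in\omega(L)$. This exceeds all even element orders of $L$ unless $L=S_8(2)$, where it gives $u=35$, not a prime power.

Suppose instead that $N=v$. Then $2^{k-1}\in\omega(L)$, which forces $L=S_8(2)$ and $S=L_2(17)$. Then $5,7\in\pi(K)$, so $35\in\omega(L)$, which is false.

**Suppose $q$ is odd.** Then $N\ge25$, $N\equiv1\pmod4$, $3\nmid N$, and $Q=2N-1$ is a square. By [Bu], the $p$-part of $\exp(L)/N$ divides $p^2$. Its $p'$-part divides $q^2-1$ if $L=S_4(q)$, and divides $\mathrm{lcm}((q^4-1)/2,\,q^6-1)$ otherwise. Hence
$$\exp(S)<NQ^{5/2}<6N^{7/2},\tag{6.1}$$
$$\text{every divisor of }\exp(S)\text{ coprime to }N\text{ divides }f(Q),\quad\text{where } f(y)=y(y^3-1).\tag{6.2}$$
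In cases 1, 3, 4 and 5 we apply (6.2) to a suitable divisor $a$.

*Case 1.* Take the odd number $a=(N+1)/2$. Then $Q\equiv-3\pmod a$, so $a\mid84$. Thus $N=41$, $Q=81$ and $7\in\pi(S)$. It follows that $L$ is $S_8(3)$ or $O_9(3)$, and that $S=L_2(41)$. So $13\in\pi(K)$, and (F) applied to $41{:}5$ gives $65\in\omega(L)$, which is false.

*Case 2.* If $u$ is odd, then $Q=u^n$, contrary to $v\ne p$. If $u$ is even, then $Q-1$ is a power of $2$, so $Q=9$, contrary to $N\ge25$.

*Case 3 with $\delta=m$.* Take $a=v(x^{m-1}-1)/(x-1)$. Then $mN\equiv1$ and $mQ\equiv2-m\pmod a$. So $a$ divides $(m-2)\big((m-2)^3+m^3\big)$.

- For $m=3$, we get $v(x+1)\mid28$ with $x\equiv1\pmod3$. Hence $x\in\{-2,-8\}$ and $N\le19$.
- For $m=5$, we get $x^2+1\mid456$. But $456$ has no prime divisor congruent to $1$ modulo $4$.
- For $m\ge7$, we have $|x|\ge m-1$. So $|a|\ge(m-2)(m-1)^{m-3}>2m^3(m-2)$, which is too large.

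*Case 3 with $\delta=1$ and $m=3$.* Take $a=x-1$. Then $Q\equiv5\pmod a$, so $x-1\mid620$. In this range, with $|x|\geq 2$, the number $Q=x^2+(x+1)^2$ is a square only for $x=3,-4,20,-21,119,-120$. Since $|x|$ is a prime power, $N=13$, which is too small.

*Case 3 with $\delta=1$ and $m\ge5$.* Take $a=(x^{m-2}-1)/(x-1)$, which is coprime to $2x$. Since $N=1+x+x^2a$, we have $Q\equiv2x+1\pmod a$. Hence
$$a\mid(2x+1)(4x^2+6x+3).$$

- For $m\ge11$, $|a|$ is too large.
- For $m=7$, size forces $|x|\le8$, and then only $x=2$ works. But $N=127\not\equiv1\pmod4$.
- For $m=5$, the condition becomes $x^2+x+1\mid4x+5$. So $x\in\{4,-2,-3\}$ and $Q\in\{681,21,121\}$. Thus $x=-3$ and $L=S_4(11)$. But $a=7$ does not divide $|L|$.

*Case 4.* Take $a=x^2+x+1$ for $x=\pm u$. Then $Q\equiv4x+3\pmod a$. So $a$ divides the norm of $f(4\zeta_3+3)$, which is $13\cdot12\cdot9\cdot21$. Since $a$ is odd and $9\nmid a$, we get $a\mid273$. The two values of $a$ are coprime, so $u^4+u^2+1\mid273$. Then $u\le4$ and $Q\in\{25,145,481\}$, which is impossible.

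*Case 5.* For even $u$ we have $N\ne u-1$, since $N\equiv1\pmod4$. Take $a=u-1$. Then $Q\equiv3+2t$ and $t^2\equiv v\pmod a$. So $a$ divides the norm of $f(3+2\sqrt v)$, which is $-196$ for $v=2$ and $888$ for $v=3$. This leaves only $u=8$, where $N\le13$.

*Case 6.* By [YGV, Lemma 2.11], $\exp(S)$ exceeds $5u^{10}$, $u^{26}$, $3u^{48}$, $2u^{80}$ respectively. This contradicts (6.1) unless $S=E_6^\pm(2)$. There $N\le19$ or $Q=145$, which is impossible. ∎

### 6.3. End of the proof

For the three families of §6.2, no group with a proper quotient isomorphic to $L$ is isospectral to $L$ [Sur, Theorem 3.6]. So $S\not\cong L$. Suppose $r\ne p$, and put $d=(2,q-1)$.

If $S=L_2(q^2)$, then (F) applied to a Borel subgroup gives $r(q^2-1)/d\in\omega(L)$. But the orders of $p'$-elements of $L$ divide $(q^2\pm1)/d$.

Let $S=O_8^-(q)$. Write $c_\pm$ for the odd part of $q^3\pm1$, and $c$ for the $2$-part of $q^2-1$. Then $S$ has Frobenius subgroups with kernel a $p$-group and cyclic complement of each of the following orders:

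- $c_+$, inside $q^6{:}\Omega_6^-(q)$;
- $c_-$, inside the stabilizer of a totally singular $3$-space, where a Singer element $\lambda$ acts on $\Lambda^2\mathbb F_q^3$ with eigenvalues conjugate to $\lambda^{q+1}$;
- $c$ for odd $q$, inside $q^2{:}GL_2(q)\le SL_3(q)$, where a Singer element $\lambda$ acts with eigenvalues conjugate to $\lambda^{q+2}$.

If $r=2$, then (F) gives $2c\in\omega(L)$. But $c$ is the $2$-part of $\exp(L)$.

Let $r$ be odd. By [Bu], a $p'$-number in $\omega(L)$ divisible by a prime of $R_3(q)$ divides $\mathrm{lcm}(q^3-1,q+1)$. So $rc_-\in\omega(L)$ gives $r\mid q+1$. If $q>2$, then in the same way $rc_+\in\omega(L)$ gives $r\mid q-1$, a contradiction. If $q=2$, then $r=3$ and $rc_+=27\notin\omega(L)$.

Hence $r=p$, and Theorem B is proved. ∎

## 7. Proof of Theorem C

The construction builds on Mazurov's examples [M1] of groups isospectral to $S_4(q)$ with composition factor $L_2(q^2)$.

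Put $q=p^m$. Since $p>3$, the set $\omega(S_4(q))$ consists of the divisors of $(q^2\pm1)/2$ and $p(q\pm1)$.

Let $P\le GL_{2m+2}(q^2)$ be the group of block upper unitriangular matrices with $m+1$ diagonal blocks of size $2$, numbered $0,\dots,m$. It has class $m$ and derived length $k+1$. The group $S=L_2(q^2)$ acts on $P$ through conjugation by
$$\mathrm{diag}\big(g,g^{(p)},\dots,g^{(p^m)}\big),\qquad g\in SL_2(q^2),$$
where $g^{(p^i)}$ is obtained by raising the entries of $g$ to the power $p^i$.

Let $\sigma$ be the field automorphism of $S$ of order $2$, and put $A=S\langle\sigma\rangle$. Define $G=(P\times P)\rtimes A$ by
$$(x,y)^g=(x^g,y^{g^\sigma}),\qquad(x,y)^\sigma=(y,x).$$
Its solvable radical is $P\times P$.

**The inclusion $\omega(G)\subseteq\omega(S_4(q))$.** A Sylow $p$-subgroup of $G$ embeds in a product of two unipotent subgroups of $GL_{2m+2}(q^2)$, so it has exponent $p$. Let $h\in G$. After conjugation, its $p'$-part $h_0$ lies in $A$, and $|h|$ is $|h_0|$ or $p|h_0|$. We may assume $h_0\neq1$.

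Suppose $h_0=g\sigma$. Then $h_0^2$ is represented by $gg^\sigma$, whose trace lies in $\mathbb F_q$. So $|h_0^2|$ divides $(q\pm1)/2$, and $|h|$ divides $p(q\pm1)$.

Suppose $h_0\in S$. Then $|h_0|$ divides $(q^2\pm1)/2$, so we may assume that $p$ divides $|h|$. Since $C_A(h_0)$ is a $p'$-group, $h_0$ fixes a nontrivial element of $P\times P$. Hence an eigenvalue $\lambda$ of a matrix representing $h_0$ satisfies $\lambda^{p^j\pm p^i}=1$ for some $0\le i<j\le m$.

Let $n=|\lambda|$. In $(\mathbb Z/n)^\times/\{\pm1\}$, the order of $p$ divides both $j-i\le m$ and $2m=2^{k+1}$. So it divides $m$. Thus $q\equiv\pm1\pmod n$, and again $|h|$ divides $p(q\pm1)$.

**The reverse inclusion.** The numbers $(q^2\pm1)/2$ lie in $\omega(S)$. Let $\mu$ generate $\mathbb F_{q^2}^\times$, and take
$$g=\begin{pmatrix}\mu&0\\0&\mu^{-1}\end{pmatrix}\quad\text{or}\quad g=\begin{pmatrix}0&\mu\\-\mu^{-1}&0\end{pmatrix}.$$
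Then $gg^\sigma=\pm\mathrm{diag}(\nu,\nu^{-1})$, where $|\nu|=q-1$ or $q+1$ respectively. So $g\sigma$ has order $q-1$ or $q+1$.

Since $\nu^q=\nu^{\pm1}$, the element $(g\sigma)^2$ fixes some $z\neq1$ in $P\times1$ supported on the corner block $(0,m)$. Then $g\sigma$ centralizes $zz^{g\sigma}$, which has order $p$. Hence $p(q\pm1)\in\omega(G)$. ∎

## References

Numbering in [YGV] and [Sur] follows the arXiv versions.

[Al] M. R. Aleeva, On the composition factors of finite groups having the same set of element orders as the group $U_3(q)$, *Siberian Math. J.* 43 (2002).

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[Bu] A. A. Buturlakin, Spectra of finite linear and unitary groups, *Algebra Logic* 47 (2008), 91–99; Spectra of finite symplectic and orthogonal groups, *Siberian Adv. Math.* 21 (2011), 176–210.

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

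[Gr] M. A. Grechkoseeva, On spectra of almost simple extensions of even-dimensional orthogonal groups, *Siberian Math. J.* 59 (2018).

[GSV] M. A. Grechkoseeva, A. M. Staroletov, A. V. Vasil'ev, The problem of recognition of finite simple groups by element orders is solved, arXiv:2608.01754.

[LS] V. Landazuri, G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, *J. Algebra* 32 (1974), 418–443; Part II by G. M. Seitz and A. E. Zalesskii, *J. Algebra* 158 (1993), 233–243.

[Ly1] Yu. V. Lytkin, On finite groups isospectral to $U_3(3)$, *Siberian Math. J.* 58 (2017), 633–643.

[Ly2] Yu. V. Lytkin, On finite groups isospectral to the simple groups $S_4(q)$, *Sib. Èlektron. Mat. Izv.* 15 (2018), 570–584.

[MAt] C. Jansen, K. Lux, R. Parker, R. Wilson, *An Atlas of Brauer Characters*, Oxford, 1995.

[M1] V. D. Mazurov, Recognition of finite simple groups $S_4(q)$ by their element orders, *Algebra Logic* 41 (2002), 93–110.

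[M2] V. D. Mazurov, Unrecognizability by spectrum for a finite simple group ${}^3D_4(2)$, *Algebra Logic* 52 (2013).

[MS] V. D. Mazurov, W. J. Shi, A note to the characterization of sporadic simple groups, *Algebra Colloq.* 5 (1998), 285–288.

[Sur] M. A. Grechkoseeva, V. D. Mazurov, W. Shi, A. V. Vasil'ev, N. Yang, Finite groups isospectral to simple groups, *Commun. Math. Stat.* 11 (2023), 169–194; arXiv:2111.15198.

[V] A. V. Vasil'ev, On connection between the structure of a finite group and the properties of its prime graph, *Siberian Math. J.* 46 (2005), 396–404; see also A. V. Vasil'ev, I. B. Gorshkov, *Siberian Math. J.* 50 (2009), 233–238.

[V+] A. V. Vasil'ev, I. B. Gorshkov, M. A. Grechkoseeva, A. S. Kondrat'ev, A. M. Staroletov, On recognizability by spectrum of finite simple groups of types $B_n$, $C_n$, and ${}^2D_n$ for $n=2^k$, *Trudy Inst. Mat. Mekh. UrO RAN* 15 (2009), no. 2, 58–73.

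[VV] A. V. Vasil'ev, E. P. Vdovin, An adjacency criterion for the prime graph of a finite simple group, *Algebra Logic* 44 (2005), 381–406; Cocliques of maximal size in the prime graph of a finite simple group, *Algebra Logic* 50 (2011), 291–322.

[W] J. S. Williams, Prime graph components of finite groups, *J. Algebra* 69 (1981), 487–513.

[YGV] N. Yang, M. A. Grechkoseeva, A. V. Vasil'ev, On the nilpotency of the solvable radical of a finite group isospectral to a simple group, *J. Group Theory* 23 (2020); arXiv:1907.13479.

[Za] A. E. Zalesskii, Minimal polynomials and eigenvalues of $p$-elements in representations of quasi-simple groups with a cyclic Sylow $p$-subgroup, *J. London Math. Soc.* 59 (1999).

[Zv] A. V. Zavarnitsine, Finite simple groups with narrow prime spectrum, *Sib. Èlektron. Mat. Izv.* 6 (2009), 1–12.
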